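\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sssec}{\subsubsection}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prob}[subsubsection]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title{The index of a variety with a complete intersection model}
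\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a henselian discretely valued field with algebraically closed residue field, the index of a proper variety is expected to divide the Euler characteristic of each coherent sheaf. We prove this, in any dimension and characteristic, for varieties that have a normal local complete intersection model with rational singularities in codimension two. The general case remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Esnault, Levine and Wittenberg \cite{ELW} discovered a relation between zero-cycles and coherent cohomology over henselian fields. Their theorem leaves out the residue characteristic when it is small compared with the dimension; see Problem \ref{prob} below. This paper gives a partial solution. It removes the restriction on the characteristic under a hypothesis on the singularities of a model.

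The method is to show that the special fibre, as a \emph{Cartier} divisor, is divisible by the index. A purity theorem for local Picard groups lets us do this without resolving the singularities.

\subsection{The index and Euler characteristics}

\sssec{}
Let $A$ be an excellent henselian discrete valuation ring with algebraically closed residue field $k$ of characteristic $p\geq0$. Let $K$ be its fraction field and $\pi$ a uniformizer. The main examples are $K=\mathbb Q_p^{\mathrm{nr}}$ and $K=k(\!(t)\!)$.

\sssec{}
A \emph{variety} is an integral separated $K$-scheme of finite type. Its \emph{index} $\ind(X)$ is the greatest common divisor of the degrees of its closed points. For $X$ proper, put
$$
 e(X):=\gcd\{\chi(X,E): E\text{ a coherent sheaf on }X\}.
$$
Skyscraper sheaves show that $e(X)$ divides $\ind(X)$.

\begin{prob}\label{prob}
Is $\ind(X)=e(X)$ for every proper variety $X$ over $K$?
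\end{prob}

A positive answer would produce a zero-cycle of degree one on each $X$ with $\chi(X,\cO_X)=\pm1$.

\begin{rmk}
The closest earlier results are the following.
\begin{itemize}
\item For smooth $X$, it is proved in \cite{ELW} that the two integers agree up to a power of $p$, and that they are equal if $p=0$ or $p>\dim X+1$.
\item The argument of \cite{ELW} also gives equality when $X$ has a regular proper model. In that case the index is the greatest common divisor of the multiplicities of the special fibre; see \cite{BL,GLL}.
\item Such models exist if $\dim X\leq2$ and $X$ is regular, by \cite{Lip78,CP}.
\item Wittenberg \cite{Wit} applies divisibility statements of this kind to the Kato--Kuzumaki conjecture. In that setting, Gambardella and Kartas \cite{GK} use valuation theory in place of resolution of singularities.
\end{itemize}
\end{rmk}

\subsection{Contents of this work}

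\sssec{}
A \emph{model} of $X$ is an integral, separated, flat $A$-scheme of finite type with generic fibre $X$. Here is the main result.

\begin{mainthm}\label{A}
Let $\cX$ be a normal proper model of a variety $X$, with special fibre $\sum_i m_i\Gamma_i$. Assume that for each point $x$ of the special fibre:
\begin{enumerate}
\item if $\dim\cO_{\cX,x}=2$, then $\cO_{\cX,x}$ is regular or a rational singularity;
\item if $\dim\cO_{\cX,x}\geq3$, then $\cO_{\cX,x}$ is a complete intersection.
\end{enumerate}
Then $\ind(X)=e(X)$. This integer is the largest $n$ such that $\frac1n\sum_i m_i\Gamma_i$ is a Cartier divisor on $\cX$. If $\cX$ is regular in codimension two, it equals $\gcd_i m_i$.
\end{mainthm}

\sssec{}
Arbitrary isolated complete intersection singularities are allowed as soon as $\dim X\geq2$. Resolution of these singularities is not known in general in small residue characteristic. Only the regular case of the last assertion is contained in \cite{BL,GLL}.

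\sssec{}
We also prove a birational form, in which the model may depend on a valuation. Call a local ring \emph{admissible} if it is normal and satisfies (1) and (2) at all primes containing $\pi$; see Definition \ref{adm}.

\begin{mainthm}\label{B}
Let $X$ be a regular proper variety with function field $F$. Assume that each valuation ring of $F$ dominating $A$ dominates an admissible local ring with fraction field $F$. Then $\ind(X)=e(X)$.

In particular, the equality holds for every regular proper variety birational to one as in Theorem \ref{A}.
\end{mainthm}

\begin{rmk}
We do not know whether the hypothesis of Theorem \ref{B} always holds. Problem \ref{prob} is not settled here, even for all smooth threefolds in residue characteristic two.
\end{rmk}

\sssec{}
The deep input is Gabber's conjecture on local Picard groups, now a theorem of \v{C}esnavi\v{c}ius and Scholze \cite{CS}. For hypersurfaces it was proved earlier by Dao \cite{Dao}, using the two-periodicity of stable Tor. In local dimension at least four it goes back to Grothendieck \cite{SGA2}. Our contribution is to apply this purity to roots of the special fibre. The passage from such a root to Euler characteristics is the one used for regular models in \cite{ELW}.

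\subsection{Outline}

\begin{itemize}
\item Section \ref{sec:prel} recalls two theorems on Picard groups and constructs closed points from divisorial valuations.
\item Section \ref{sec:roots} extracts a Cartier root of the special fibre, first locally and then on a proper model.
\item Section \ref{sec:proof} deduces Theorems \ref{A} and \ref{B}, and shows by examples that the multiplicity formula needs its hypotheses.
\end{itemize}

\section{Preliminaries and notation}\label{sec:prel}

Throughout, $F$ is a finitely generated extension of $K$. A model of $F$ is a model of some variety with function field $F$. As $A$ is excellent, normalizations of models are finite and regular loci are open.

\subsection{Local Picard groups}

We use the following two results.

\begin{thm}[{\cite[Theorem 1.1.3]{CS}}]\label{purity}
Let $R$ be a noetherian local complete intersection of dimension at least three, and let $U$ be its punctured spectrum. Then $\Pic(U)$ is torsion-free.
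\end{thm}

\sssec{}
A normal excellent local domain $R$ of dimension two is a \emph{rational singularity} if it has a resolution $Y\to\Spec R$ with $H^1(Y,\cO_Y)=0$.

\begin{thm}[{\cite[Theorem 12.1]{Lip69}}]\label{lipman}
For $R$ and $Y$ as above, a line bundle on $Y$ having degree zero on every exceptional curve is trivial.
\end{thm}

\subsection{Divisorial valuations}

\sssec{}
A \emph{vertical divisorial valuation} of $F$ is the normalized valuation $w:F^\times\to\bZ$ attached to a component of the special fibre of a normal model. Equivalently, its ring is a discrete valuation ring of $F$ that dominates $A$ and is essentially of finite type over $A$. Set
$$
 N(F):=\gcd\{w(\pi):w\text{ a vertical divisorial valuation of }F\}.
$$
The next lemma is standard; compare \cite{BL,GLL}.

\begin{lem}\label{points}
If $X$ is a variety with function field $F$, then $\ind(X)$ divides $N(F)$.
\end{lem}

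\begin{proof}
Let $w$ come from a component $\Gamma$ of the special fibre of a normal model $\cX'$ of $F$. Choose a dense open $U\subset\cX'_K$ isomorphic to an open subset of $X$. The closure $T$ of $\cX'_K\smallsetminus U$ in $\cX'$ does not contain $\Gamma$. We can therefore choose a closed point $x\in\Gamma\smallsetminus T$ at which $\cX'$ and $\Gamma$ are regular, and which lies on no other component of the special fibre.

Let $s$ be a local equation of $\Gamma$ at $x$. Complete it to a regular system of parameters $s,y_1,\dots,y_d$. The ring
$$
 B:=\cO_{\cX',x}/(y_1,\dots,y_d)
$$
is a discrete valuation ring with residue field $k$, in which $\pi$ has valuation $w(\pi)$. It is a local ring of a scheme quasi-finite over $A$. Since $A$ is henselian, $B$ is finite over $A$, and its rank is $w(\pi)$.

The generic point of $\Spec B$ is thus a closed point of $\cX'_K$ of degree $w(\pi)$. It lies in $U$, because it specializes to $x\notin T$.
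\end{proof}

\section{Roots of the special fibre}\label{sec:roots}

Put $N=N(F)$. On each normal model of $F$, the divisor $\frac1N\dv(\pi)$ has integer coefficients. This section gives conditions under which it is Cartier.

\subsection{The local statement}

\begin{defn}\label{adm}
A local ring $R$ of a normal model of $F$ is \emph{admissible} if, for every prime $\mathfrak p\subset R$ containing $\pi$, the ring $R_{\mathfrak p}$ is regular or a rational singularity when it has dimension two, and a complete intersection when it has dimension at least three.
\end{defn}

\begin{prop}\label{local}
Let $R$ be admissible. Then $\pi=ua^N$ for some $a\in R$ and $u\in R^\times$.

If $R$ is moreover regular in codimension two, the same holds with $N$ replaced by any positive integer dividing all coefficients of $\dv(\pi)$ on $\Spec R$.
\end{prop}

\begin{proof}
Let $n$ be the exponent in either assertion, and let $D=\frac1n\dv(\pi)$, an effective Weil divisor on $\Spec R$. By normality it is enough to prove that $D$ is principal.

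Suppose it is not. Localize at a generic point of the closed set where $D$ is not Cartier. We may then assume that $D$ is Cartier on the punctured spectrum $U$ but is not principal. Necessarily $\pi$ lies in the maximal ideal, and $\dim R\geq2$.

\sssec*{Dimension at least three}
The $n$-th power of the line bundle $\cO_U(D)$ is trivial. By Theorem \ref{purity}, $\cO_U(D)$ is trivial. Hence $D|_U$ is the divisor of an element of $F^\times$. As $U$ contains all points of codimension one, $D$ is principal, a contradiction.

\sssec*{Dimension two}
A regular local ring is factorial, so $R$ is singular. This already proves the second assertion. For the first, we have $n=N$ and $R$ is a rational singularity. Let $f:Y\to\Spec R$ be a resolution with $H^1(Y,\cO_Y)=0$.

Each component of $\dv_Y(\pi)$, exceptional or not, defines a vertical divisorial valuation of $F$. Thus
$$
 D_Y:=\tfrac1N\dv_Y(\pi)
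$$
has integer coefficients. It is Cartier because $Y$ is regular. Since $ND_Y$ is principal, $\cO_Y(D_Y)$ has degree zero on every exceptional curve. Theorem \ref{lipman} shows that $D_Y$ is principal. Then so is $D=f_*D_Y$, again a contradiction.
\end{proof}

\subsection{From valuations to a proper model}

\begin{prop}\label{glue}
Under the hypothesis of Theorem \ref{B}, there is a normal projective model of $F$ on which $\frac1N\dv(\pi)$ is Cartier.
\end{prop}

\begin{proof}
Let $\mathcal V$ be the set of valuation rings of $F$ that dominate $A$. With the topology generated by the sets $\{V:g\in V\}$, for $g\in F$, it is quasi-compact \cite[Chapter VI, \S17]{ZS}.

By Proposition \ref{local}, for each $V\in\mathcal V$ there is $a\in F^\times$ with $\pi/a^N\in V^\times$. For fixed $a$, this is an open condition on $V$. So there are $a_1,\dots,a_r\in F^\times$ such that every $V\in\mathcal V$ has one of the elements $u_i=\pi/a_i^N$ as a unit.

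Start from any projective model of $F$. Let $\cX'$ be the normalization of the closure of the graph of the rational map $(u_1,\dots,u_r)$ to $(\bP^1_A)^r$. At each $x\in\cX'$, and for each $i$, either $u_i$ or $u_i^{-1}$ belongs to $\cO_{\cX',x}$.

Let $x$ lie in the special fibre. Choose $V\in\mathcal V$ dominating $\cO_{\cX',x}$, and choose $i$ with $u_i\in V^\times$. Neither $u_i$ nor $u_i^{-1}$ lies in the maximal ideal of $\cO_{\cX',x}$, so $u_i$ is a unit at $x$. Hence $a_i$ is a local equation of $\frac1N\dv(\pi)$ at $x$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Divisibility of Euler characteristics}

The filtration argument and the d\'evissage below follow \cite{ELW,Wit}. We include them to make clear that the model need not be regular.

\begin{lem}\label{euler}
Let $\cZ$ be a proper model of a variety $Z$. Suppose that its special fibre equals $nD$ for an effective Cartier divisor $D$. Then $n$ divides $e(Z)$.
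\end{lem}

\begin{proof}
Let $E$ be a coherent sheaf on $Z$. Extend it to a coherent sheaf on $\cZ$ and divide by the $\pi$-power torsion. The result $\mathcal E$ is flat over $A$, so
$$
 \chi(Z,E)=\chi(\cZ_k,\mathcal E/\pi\mathcal E).
$$
A local equation of $D$ divides $\pi$, so it is a nonzerodivisor on $\mathcal E$. Put $G=\mathcal E|_D$ and $L=\cO_{\cZ}(-D)|_D$. Then $\mathcal E/\pi\mathcal E$ has a filtration with quotients $G\otimes L^j$, for $0\leq j<n$.

The function $j\mapsto\chi(D,G\otimes L^j)$ is a polynomial, by Snapper's theorem \cite[Chapter I, \S1]{Kle}. It is periodic because $L^n$ is trivial. It is therefore constant, and $\chi(Z,E)=n\chi(D,G)$.
\end{proof}

\begin{lem}\label{birational}
Let $\cX'$ be a proper model whose special fibre is $n$ times an effective Cartier divisor. Let $X$ be a regular proper variety admitting a rational map to $\cX'_K$. Then $n$ divides $e(X)$.
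\end{lem}

\begin{proof}
Let $Z\subset X$ be a closed subvariety, with generic point $z$. A regular system of parameters of $\cO_{X,z}$ defines a valuation of $K(X)$ that is trivial on $K$ and has residue field $K(Z)$. By the valuative criterion of properness, the given $K(X)$-point of $\cX'_K$ specializes to a $K(Z)$-point. We obtain a rational map from $Z$ to $\cX'_K$.

By Chow's lemma there is a projective variety mapping birationally onto $Z$. Take a projective model of it, and then the closure of the graph of the rational map to $\cX'$. This gives a proper model $\cZ'$, with a morphism $\cZ'\to\cX'$ over $A$ and a proper birational morphism $g:\cZ'_K\to Z$.

The root of the special fibre of $\cX'$ pulls back to an effective Cartier divisor on $\cZ'$, since $\pi$ is a nonzerodivisor there. Lemma \ref{euler} now shows that $n$ divides the Euler characteristic of the class
$$
 c_Z:=\sum_i(-1)^i[R^ig_*\cO_{\cZ'_K}]
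$$
in the Grothendieck group of coherent sheaves on $X$.

The difference $c_Z-[\cO_Z]$ is a combination of sheaves whose supports have dimension less than $\dim Z$. By induction on the dimension of supports, the classes $c_Z$ generate the Grothendieck group. The lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{A}]
Put $N=N(K(X))$. By Proposition \ref{local}, $\frac1N\dv(\pi)$ is an effective Cartier divisor on $\cX$. Lemmas \ref{points} and \ref{euler} give
$$
 \ind(X)\mid N\mid e(X)\mid\ind(X),
$$
so these integers coincide. If $\frac1n\dv(\pi)$ is Cartier, Lemma \ref{euler} gives $n\mid e(X)=N$. Hence $N$ is the largest such $n$.

Finally, suppose that $\cX$ is regular in codimension two, and let $m=\gcd_i m_i$. By the second assertion of Proposition \ref{local}, $\frac1m\dv(\pi)$ is Cartier, so $m\mid N$. The divisibility $N\mid m$ holds by the definition of $N$.
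\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{glue} and Lemma \ref{birational} give $N(F)\mid e(X)$. Together with Lemma \ref{points}, this yields $\ind(X)=e(X)$.

For the last assertion, let $\cX$ be a model of $F$ as in Theorem \ref{A}. By properness, each valuation ring of $F$ dominating $A$ dominates a local ring of $\cX$ at a point of the special fibre. These local rings are admissible.
\end{proof}

\begin{cor}
Let $X$ be as in Theorem \ref{A} or Theorem \ref{B}. Then every dense open subset of $X$ carries a zero-cycle of degree $\chi(X,\cO_X)$.
\end{cor}

\begin{proof}
Both proofs show that $N(K(X))$ divides $\chi(X,\cO_X)$. Apply Lemma \ref{points} to the open subset.
\end{proof}

\subsection{Two examples}

The formula $\ind(X)=\gcd_i m_i$ requires both regularity in codimension two and some condition in higher codimension.

\begin{example}
Let $\cX\subset\bP^2_A$ be defined by $x^2=\pi yz$. It is a normal hypersurface whose singularities are two rational double points. Its special fibre is a double line, while its generic fibre has a rational point. So $\gcd_i m_i=2$ and $\ind(X)=1$. In agreement with Theorem \ref{A}, the reduced line is not Cartier.
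\end{example}

\begin{example}
Let $A'=A[s]/(s^2-\pi)$. Let the group scheme $\mu_2$ act on $\bP^3_{A'}$ with weight one on $s,x_2,x_3$ and weight zero on $x_0,x_1$. The quotient $\cX$ is a normal proper model of $\bP^3_K$, with homogeneous coordinates $x_0,x_1,sx_2,sx_3$ on the generic fibre.

The action is free outside two lines in the special fibre. These have codimension three, so $\cX$ is regular in codimension two by flat descent. The special fibre of $\cX$ is irreducible, and $sx_2/x_0$ is a uniformizer at its generic point. Its multiplicity is therefore two, whereas the index is one.
\end{example}

\end{document}
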